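# Principal $E_8$-bundles over elliptic fibrations and the Deligne cohomology of del Pezzo fibrations

Claude

*Autonomous unpublished manuscript*

## Introduction.

This paper classifies principal $E_8$-bundles over an elliptic fibration by means of fibrations in del Pezzo surfaces. The problem comes from the duality between heterotic string theory and F-theory, which motivated Friedman and Morgan's study of bundles over a single elliptic curve [11]. The duality predicts that two $E_8$-bundles over an elliptic Calabi–Yau manifold $Z\to B$ give rise to a Calabi–Yau variety $W$ of one dimension more, fibered over $B$ by $K3$ surfaces. In the form due to Friedman, Morgan and Witten [15], $W$ degenerates into two halves glued along $Z$, one for each bundle. Each half is a blowup of a fibration $Y\to B$ by del Pezzo surfaces of degree one. The bundle should be equivalent to $Y$ together with a "three-form field" on $Y$, and the anomaly equation on $Z$ should become the tadpole equation on $W$.

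Parts of this picture are known. For one smooth elliptic curve, the moduli space of semistable bundles is a moduli space of del Pezzo surfaces [15]. A different link between the two is found in [16]. Friedman and Morgan [14] constructed a tautological bundle on each del Pezzo surface with rational double points, and Derenthal and Hoffmann [7] treated degenerations over a discrete valuation ring. The paper [14] asks whether such bundles exist on non-normal surfaces, whether they exist in families, and whether some relative intermediate Jacobian describes all of them. Donagi and Wijnholt [10] constructed bundles on families of rational surfaces, mainly in type $A$. Following Kanev [18], Curio and Donagi [6] compared the Prym variety of a cameral cover with the Deligne cohomology of $Y$. They identified the connected components, and the discrete parts up to finite index. The analogue for Hitchin systems is in [8], and Anderson, Heckman and Katz [1] raised the question of what Deligne cohomology should become when $Y$ is singular.

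There is also a difficulty peculiar to $E_8$. The parabolic construction of bundles fails for this group on a cuspidal cubic [13], and an elliptic Calabi–Yau threefold typically has cuspidal fibers. Friedman and Morgan found in [13] a unipotent group action with no reasonable quotient, and indicated that del Pezzo surfaces should explain it.

Our results are as follows. Call an $E_8$-bundle $\xi$ on a smooth, nodal or cuspidal cubic *regular* if $h^0(\operatorname{ad}\xi)=8$. This is the least possible value, and the other bundles form a locus of codimension at least three in the universal family. The main theorem (Theorem 5.2) gives, for every Weierstrass fibration $Z\to B$ over a proper scheme, a canonical bijection
$$
\left\{\begin{matrix}E_8\text{-bundles on }Z,\\ \text{regular on every fiber}\end{matrix}\right\}\longleftrightarrow
\left\{\begin{matrix}\text{del Pezzo fibrations }Y\to B\text{ with boundary }Z,\\ \text{together with a class in }\operatorname{Prim}(Y/B)\end{matrix}\right\}
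$$
on isomorphism classes. Here $\operatorname{Prim}(Y/B)$ is the integral Deligne cohomology $H^4_{\mathcal D}(Y;\mathbb Z(2))$ modulo the classes coming from $B$ and the anticanonical class. Cuspidal fibers are allowed, and $B$, $Z$ and $Y$ may all be singular.

The bijection is the composition of two equivalences of stacks. First, a regular bundle on $Z$ extends uniquely to a tautological bundle on a uniquely determined $Y$ (Theorem 4.1). Second, tautological bundles on $Y$ are classified by their second Chern class (Theorem 5.1). In degree one this answers the questions of [14] recalled above. Moreover, every $E_8$-bundle, regular or not, determines a family of sextic surfaces (Theorem 4.5). This yields a notion of semistability on singular cubics, as asked for in [13].

We then compute the second Chern class of every regular bundle (Theorem 6.1) and show that the anomaly equation is equivalent to three conditions on the union of the two halves: duality of the normal bundles, gluing of the fluxes, and the tadpole equation (Theorem 6.2). The case of zero flux was computed in [15], and the flux term was predicted in [6]. We do not classify bundles with irregular fibers. The smoothing $W$ is constructed under a splitting hypothesis, and we do not identify its parameter with a Kähler modulus.

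Section 1 collects facts about the surfaces, and Section 2 describes their relative Deligne cohomology. In Section 3 we define tautological bundles by requiring the Atiyah class to identify infinitesimal automorphisms with primitive $(1,1)$-classes. This condition is Serre dual to the statement that restriction to the boundary is étale, and Section 4 shows that restriction is in fact an equivalence. Section 5 contains the classification and Section 6 the duality. The reduction to codimension one in Section 5 follows the pattern of [9]. The use of an $E_8$-bundle to represent the three-form field, and of the index theorem in Section 6, goes back to Witten [22].

Throughout, we work over $\mathbb C$. The group $G$ is $E_8$, with Lie algebra $\mathfrak g$, Cartan subgroup $H$, and root lattice $\Lambda$ with positive definite form $(\ ,\ )$. The form identifies $\Lambda$ with the character and cocharacter lattices of $H$. Since $G=\operatorname{Aut}\mathfrak g$, a $G$-bundle is the same as a bundle of Lie algebras with fiber $\mathfrak g$. A Weierstrass fibration $\pi\colon Z\to B$ has section $\sigma$ and equation $y^2=x^3+g_2x+g_3$, where $g_2,g_3$ are sections of $L^4,L^6$ and $\omega_{Z/B}=\pi^*L$. We often omit pullbacks from $B$.

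## 1. Del Pezzo surfaces of degree one.

*1.1. Sextics and their boundaries.*

Let $A\cong\mathbb C^{12}$ be the space of pairs of binary forms
$$P=\sum_{k=0}^4P_ku^{4-k}v^k,\qquad Q=\sum_{k=0}^6Q_ku^{6-k}v^k .$$
A *sextic* is a surface
$$S:\ y^2=x^3+P(u,v)\,x+Q(u,v)\quad\text{in }\mathbb P(1,1,2,3).$$
It is integral and Gorenstein, with $\omega_S=\mathcal O(-1)$ and $H^1(\mathcal O(k))=0$ for all $k$. We write $h$ for the class of $\mathcal O(1)$. The pencil $|\mathcal O(1)|$ has one base point $p_0$, a smooth point of $S$, and each member is a Weierstrass cubic with origin $p_0$. Isomorphisms of sextics are given by $GL_2$ acting on $(u,v)$.

We call $S$ a *cone* if $P$ and $Q$ are multiples of powers of one linear form, and a *del Pezzo surface* otherwise. A del Pezzo surface has at worst rational double points unless $4P^3+27Q^2=0$. In that case $(P,Q)=(-3q^2,2q^3)$ for a nondegenerate quadratic form $q$. This gives a single non-normal surface $S_\infty$.

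The universal sextic over $A$ has smooth total space. Outside a closed subset of codimension two in $A$, the surface is either smooth or *one-nodal*, meaning that its only singularity is one node. If $S$ has rational double points and $\tilde S$ is its minimal resolution, we identify $h^\perp\subset\operatorname{Pic}\tilde S$ with $\Lambda$, reversing the sign of the form. The line bundle of class $\lambda$ is denoted $L_\lambda$.

A *family of sextics* $f\colon Y\to B$ is given by a rank two bundle $N$ on $B$ and sections $P,Q$ of $\operatorname{Sym}^4N^\vee$, $\operatorname{Sym}^6N^\vee$. Then $(u,v)$ is a section of $N(1)$ vanishing on the section $\sigma$ of base points. The family is a *del Pezzo fibration* if no fiber is a cone.

A *boundary* is a line subbundle $L^{-1}\subset N$. It defines a divisor $Z\subset Y$, locally $\{v=0\}$, which is a Weierstrass fibration with $(g_2,g_3)=(P_0,Q_0)$. Put $T=\operatorname{Hom}(L^{-1},N/L^{-1})$. If the filtration of $N$ is split, then $P_k$ and $Q_k$ are sections of $L^4T^{-k}$ and $L^6T^{-k}$.

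Let $\mathbf W$ be the stack of Weierstrass cubics, $\mathbf S\to\mathbf W$ the stack of sextics with boundary, and $\mathbf{DP}\subset\mathbf S$ the open substack of del Pezzo surfaces. The fiber of $\mathbf S$ over a given equation is $[\mathbb C^{10}/\Gamma]$. The coordinates are the $P_k,Q_k$ with $k>0$, and $\Gamma$ is the group of substitutions $u\mapsto u+av$, $v\mapsto bv$.

**Lemma 1.1.** *(i) The stabilizer of a sextic in $\Gamma$ is finite if and only if the sextic is not a cone.*

*(ii) The morphism $\mathbf{DP}\to\mathbf W$ is smooth of relative dimension $8$. The class of its relative tangent bundle is*
$$\sum_{k=1}^4L^4T^{-k}+\sum_{k=1}^6L^6T^{-k}-\mathcal O-T^{-1}.\tag{1.1}$$

*(iii) This morphism is separated over the locus of non-cuspidal curves.*

*Proof.* A one-dimensional connected subgroup of $\Gamma$ fixes a linear form, and its invariant forms are the multiples of the powers of that form. Conversely, every linear form is fixed by such a subgroup. This proves (i). The tangent bundle is the quotient of the bundle of coefficients by the bundle of Lie algebras of $\Gamma$, which proves (ii).

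Where $g_2\ne0$, there is a unique substitution $u\mapsto u+av$ making $P_1=0$. Where $g_3\ne0$, we can make $Q_1=0$ instead. The nine remaining coefficients all vanish exactly for cones. Thus $\mathbf{DP}$ is locally a product with the weighted projective stack with weights $1,2,2,3,3,4,4,5,6$, which is separated. ∎

*1.2. Differentials.*

We always write $\Omega^1$ for the sheaf of Kähler differentials.

**Lemma 1.2.** *Let $S$ be a del Pezzo surface. Then $H^0(\Omega^1_S)=H^2(\Omega^1_S)=0$ and $h^1(\Omega^1_S)=9$. The first Chern class map $H^2(S;\mathbb Z)/\mathbb Zh\to H^1(\Omega^1_S)/\mathbb Ch$ is injective.*

*Proof.* By duality we must compute $\operatorname{Ext}^i(\Omega^1_S,\mathcal O(-1))$. Let $R$ be the homogeneous coordinate ring of $S$. The conormal and Euler sequences show that $\operatorname{Ext}^2=0$. They also show that $\operatorname{Hom}$ is the kernel of the map $R_0^2\oplus R_1\oplus R_2\to R_5$ given by
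$$(\partial,\ell,m)\longmapsto(\partial P)x+\partial Q+\ell(3x^2+P)-2my,$$
where $\partial$ is a constant vector field in $u,v$. Finally, $\operatorname{Ext}^1$ is an extension of $H^2(\mathcal O(-1))=\mathbb C$ by the cokernel.

An element of the kernel has $m=0$, $\ell=0$ and $\partial P=\partial Q=0$. Since $S$ is not a cone, $\partial=0$. The source and target have dimensions $8$ and $16$, so $\dim\operatorname{Ext}^1=9$.

We have $H^2(S;\mathbb Z)=\operatorname{Pic}S$. A line bundle in the kernel of the last map is numerically trivial after a twist by some $\mathcal O(k)$. It extends to a smoothing of $S$, because $H^2(\mathcal O_S)=0$, and is trivial on the smooth fibers by the Hodge index theorem. By semicontinuity it and its inverse have sections on $S$, so it is trivial. ∎

## 2. The Deligne cohomology of a del Pezzo fibration.

*2.1. The sheaf $J$.*

In this section $B$ is a complex space, possibly singular or nonreduced. On any complex space put
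$$\mathbb Z(1)_{\mathcal D}=[\mathbb Z(1)\to\mathcal O]\simeq\mathcal O^*[-1],\qquad \mathbb Z(2)_{\mathcal D}=[\mathbb Z(2)\to\mathcal O\to\Omega^1].$$
The usual formula defines a product $\mathbb Z(1)_{\mathcal D}\otimes\mathbb Z(1)_{\mathcal D}\to\mathbb Z(2)_{\mathcal D}$. For a del Pezzo fibration $f\colon Y\to B$, let $\mathcal D$ be the cone of
$$(1,h,h^2)\colon\ \mathbb Z(2)_{\mathcal D}\oplus\mathbb Z(1)_{\mathcal D}[-2]\oplus\mathbb Z[-4]\longrightarrow Rf_*\mathbb Z(2)_{\mathcal D},$$
and define
$$\operatorname{Prim}(Y/B)=H^4_{\mathcal D}(Y;\mathbb Z(2))\big/\big(H^4_{\mathcal D}(B;\mathbb Z(2))+h\operatorname{Pic}B+h^2H^0(B;\mathbb Z)\big).$$

The sheaf $\Omega^1_{Y/B}$ is flat over $B$, since $Y$ is a relative hypersurface with reduced fibers. By Lemma 1.2, $\mathcal E=R^1f_*\Omega^1_{Y/B}/\mathcal O_Bh$ is locally free of rank $8$ and commutes with base change.

**Lemma 2.1.** *We have $\mathcal D\simeq J[-3]$ for a sheaf of abelian groups $J$, and there is an exact sequence*
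$$0\to R^2f_*\mathbb Z/\mathbb Zh\to\mathcal E\xrightarrow{\exp}J\to R^3f_*\mathbb Z\to0 .$$
*In particular $\operatorname{Prim}(Y/B)$ is a subgroup of $H^1(B;J)$.*

*Proof.* The sequence $0\to f^*\Omega^1_B\to\Omega^1_Y\to\Omega^1_{Y/B}\to0$ is exact. Also $Rf_*\mathcal O_Y=\mathcal O_B$ and $Rf_*f^*\Omega^1_B=\Omega^1_B$. Separating the coherent terms from the constant ones gives a triangle
$$\mathcal E[-3]\to\mathcal D\to\mathcal K,\tag{2.1}$$
where $\mathcal K$ is the cone of $\mathbb Z\oplus\mathbb Z[-2]\oplus\mathbb Z[-4]\to Rf_*\mathbb Z$.

The fibers have $H^1(S;\mathbb Z)=0$ and $H^4(S;\mathbb Z)=\mathbb Zh^2$. So the only cohomology sheaves of $\mathcal K$ are $R^2f_*\mathbb Z/\mathbb Zh$ and $R^3f_*\mathbb Z$. The first injects into $\mathcal E$ by Lemma 1.2. ∎

Call a del Pezzo fibration over a manifold $U$ *versal* if it is locally induced by a submersion $U\to A$. Its total space is then a manifold. Let $\Delta\subset U$ be the discriminant, and let $U^1$ be the open set where the fiber is smooth or one-nodal. The complement of $U^1$ has codimension at least two.

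**Lemma 2.2.** *For a versal fibration, a local section of $J$ which vanishes outside a nowhere dense analytic subset is zero.*

*Proof.* Near a point of $U^1$ we have $R^3f_*\mathbb Z=0$, so the section lifts to $\mathcal E$. Off the analytic subset and $\Delta$, the lift is an integral class invariant under the local monodromy. The monodromy is trivial or is the reflection in a vanishing cycle, and in either case the invariant classes come from the central fiber. So the section vanishes on $U^1$.

We may therefore assume that it is supported on an analytic set $V$ of codimension at least two. It lies in $\mathbb H^3_V(\mathcal D)$. Since $H^0_V(\mathcal E)=0$, it suffices by (2.1) to show that $\mathbb H^3_V(\mathcal K)=0$. Because $Y$ and $U$ are manifolds, the groups $H^3_{f^{-1}V}(Y;\mathbb Z)$, $H^2_V(U;\mathbb Z)$ and $H^0_V(U;\mathbb Z)$ vanish. Hence $\mathbb H^3_V(\mathcal K)$ is the kernel of $f^*\colon H^4_V(U;\mathbb Z)\to H^4_{f^{-1}V}(Y;\mathbb Z)$. This map has the left inverse $\sigma^*$. ∎

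*2.2. The second Chern class.*

Let $M$ be a complex reductive group and $B_\bullet M$ its simplicial classifying manifold. The holomorphic cohomology of $M$ vanishes in positive degrees, so Bott's computation [4] gives $H^q(B_\bullet M;\mathcal O)=0$ for $q>0$ and $H^q(B_\bullet M;\Omega^1)=0$ for $q>1$. Hence $H^4_{\mathcal D}(B_\bullet M;\mathbb Z(2))=H^4(BM;\mathbb Z(2))$; compare [5].

Applying this to $G$ and $H$, we obtain a class $c$ for $G$-bundles whose value on an $H$-bundle is $-\frac12(c_1,c_1)$. Topologically, $60\,c=c_2(\operatorname{ad})$.

View $c$ as a morphism of simplicial sheaves $BG\to K(\mathbb Z(2)_{\mathcal D},4)$. Apply $f_*$ and project to $K(\mathcal D,4)=K(J,1)$. The result is a morphism of stacks on $B$,
$$\mathbf c\colon\{G\text{-bundles on }Y\}\longrightarrow\{J\text{-torsors}\}.$$
The class of the torsor $\mathbf c(\Xi)$ is the image of $c(\Xi)$ in $\operatorname{Prim}(Y/B)$. On sheaves of automorphisms, $\mathbf c$ induces a homomorphism
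$$\tau\colon f_*\underline{\operatorname{Aut}}\,\Xi\to J,$$
compatible with base change. Concretely, an automorphism $g$ defines a bundle on the product of $Y$ with the simplicial circle. Its class is $c(\Xi)+\tau(g)\theta$, where $\theta$ generates $H^1(S^1)$.

**Lemma 2.3.** *Suppose that $f$ is smooth and that the classes $L_\lambda$ are defined on $Y$. Then $\lambda\otimes z\mapsto z\cdot c_1(L_\lambda)$ is an isomorphism $\Lambda\otimes\mathcal O_B^*\to J$. If $\Xi$ is induced from the $H$-bundle $(L_\lambda)$, then $\tau$ is the identity on $\Lambda\otimes\mathcal O_B^*$, up to a universal sign.*

*Proof.* The first statement follows from Lemma 2.1. The automorphism $\lambda\otimes z$ replaces $c_1$ by $c_1+(\lambda\otimes z)\theta$. The coefficient of $\theta$ in $-\frac12(c_1,c_1)$ is then $\pm z\cdot c_1(L_\lambda)$. ∎

We fix signs so that $\tau$ is the identity, and normalize $\exp$ so that $\exp(\lambda\otimes w)=\lambda\otimes e^w$. The definition of $J$ and the first statement of the lemma apply equally to smooth families of minimal resolutions of del Pezzo surfaces.

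## 3. Tautological bundles.

*3.1. The definition.*

For a $G$-bundle $\Xi$ on a del Pezzo surface $S$, the Atiyah class defines a map
$$a\colon H^0(S;\operatorname{ad}\Xi)\to H^1(\Omega^1_S)/\mathbb Ch,\qquad a(\varphi)=\tfrac1{60}\operatorname{tr}\big(\operatorname{ad}\varphi\circ\operatorname{at}(\operatorname{ad}\Xi)\big).$$
We normalize the Atiyah class of a line bundle to be its first Chern class.

**Definition 3.1.** The bundle $\Xi$ is *tautological* if $H^1(\operatorname{ad}\Xi)=H^2(\operatorname{ad}\Xi)=0$ and $a$ is an isomorphism. A bundle on a del Pezzo fibration is tautological if it is so on every fiber.

This is an open condition. For a tautological family, $a$ identifies $f_*\operatorname{ad}\Xi$ with $\mathcal E$. The vanishing of $H^2$ implies that a tautological bundle extends locally over any deformation of $S$. The vanishing of $H^1$ implies that isomorphisms of tautological bundles extend locally from any closed subspace of the base.

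**Lemma 3.2.** *On a smooth del Pezzo surface, the unique tautological bundle is the one induced from the $H$-bundle $(L_\lambda)$. For it, $a$ is the identity of $\Lambda\otimes\mathbb C$.*

*Proof.* On this bundle the root bundles $L_\alpha$ have no cohomology, and $\sum_\alpha(\alpha,\varphi)\alpha=60\varphi$. So it is tautological.

Conversely, let $\Xi$ be tautological. If $\psi$ is a nilpotent endomorphism of a vector bundle on a smooth projective curve, then $\operatorname{tr}(\psi\circ\operatorname{at})=0$ [2, Proposition 18]. Since curves detect $H^1(\Omega^1_S)$, the map $a$ kills nilpotent elements. Thus the identity component of $\operatorname{Aut}\Xi$ is a torus, of dimension $8$.

This torus reduces $\Xi$ to an $H$-bundle, given by a homomorphism $j\colon\Lambda\to\operatorname{Pic}S$. The map $a$ is induced by $j$, so $j$ is injective. For every root $\alpha$ the line bundles $j(\pm\alpha)$ have Euler characteristic zero. By Riemann–Roch, $j(\alpha)$ is a root in $h^\perp$. Hence $j$ is an isomorphism of root systems, and it is unique up to the Weyl group. ∎

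*3.2. Surfaces with one node.*

Let $Y\to U$ be versal, where $U$ is a small ball centered at a one-nodal surface $S$. Near the node, $Y$ has equation $xy=z^2-\delta$, where $\delta$ is a coordinate on $U$. Let $\nu\colon\tilde U\to U$ be the double cover $s^2=\delta$. Let $\tilde Y$ be the small resolution of $Y\times_U\tilde U$ given locally by blowing up the ideal $(x,z-s)$, and let $q\colon\tilde Y\to Y$ be the projection.

Let $C\subset\tilde S$ be the exceptional curve, of class $\alpha$. Let $\iota$ act on $\tilde U$ by the covering involution and on $\Lambda$ by the reflection in $\alpha$.

Choose a root $\lambda$ with $\lambda\cdot C=1$ and put $\lambda'=\iota\lambda=\lambda+\alpha$. The vector $\lambda+\lambda'$ has norm $6$, so it is primitive. Complete it to a basis $\lambda+\lambda',\mu_1,\dots,\mu_6$ of $\alpha^\perp$. Then $\lambda,\lambda',\mu_1,\dots,\mu_6$ is a basis of $\Lambda$. It identifies the Levi subgroup $M$ with roots $\pm\alpha$ with $GL_2\times(\mathbb C^*)^6$.

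The $L_{\mu_i}$ descend to $Y$. The sheaf $\mathcal V=q_*L_\lambda$ is locally free of rank two, since near the node it is the ideal $(x,z-s)$, which is free over $\mathcal O_Y$ on these two generators. (The same local model appears in [10].) Let $\Xi_0$ be the $G$-bundle induced from the $M$-bundle $(\mathcal V,L_{\mu_1},\dots,L_{\mu_6})$. Off $\Delta$ it is fiberwise the bundle of Lemma 3.2. On $\tilde S$ there is an exact sequence
$$0\to L_{\lambda'}\to q^*\mathcal V\to L_\lambda\to0.\tag{3.1}$$
It does not split, because $q^*\mathcal V$ is trivial on $C$.

**Proposition 3.3.** *The bundle $\Xi_0$ is tautological, and every tautological bundle on $Y$ is isomorphic to it. For this bundle $\tau$ is an isomorphism.*

*Proof.* On $\tilde S$ every root bundle except $L_\alpha=\mathcal O(C)$ has no cohomology, and $L_\alpha$ has $h^0=h^1=1$ and $h^2=0$. Since (3.1) does not split, $h^0(\operatorname{End}\mathcal V)=2$. Hence $\operatorname{ad}\Xi_0$ has $h^0=8$, $h^2=0$ and Euler characteristic $8$. So $h^1=0$.

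Using the basis above, $(\Lambda\otimes\nu_*\mathcal O)^\iota=\nu_*\mathcal O\oplus\mathcal O^6$, and this acts on $(\mathcal V,L_{\mu_i})$. Together with pullback to $\tilde Y$, this gives maps
$$(\Lambda\otimes\nu_*\mathcal O)^\iota\to f_*\operatorname{ad}\Xi_0\xrightarrow{a}\mathcal E\to(\Lambda\otimes\nu_*\mathcal O)^\iota$$
between vector bundles of rank $8$. The composition is the identity off $\Delta$, hence everywhere. So all three maps are isomorphisms, and $\Xi_0$ is tautological.

In the same way there are homomorphisms
$$(\Lambda\otimes\nu_*\mathcal O^*)^\iota\to f_*\underline{\operatorname{Aut}}\,\Xi_0\xrightarrow{\tau}J\to(\Lambda\otimes\nu_*\mathcal O^*)^\iota .$$
By Lemma 2.3 their composition is the identity, and each is an isomorphism off $\Delta$. Thus $\tau$ is injective. The last map is injective by Lemma 2.2, so $\tau$ is also surjective.

Now let $\Xi$ be any tautological bundle on $Y$. Then $a$ identifies $f_*\operatorname{ad}\Xi$ with $(\Lambda\otimes\nu_*\mathcal O)^\iota$. By Lemma 3.2, off $\Delta$ a section $w$ acts on the root bundle $L_\beta$ by $(\beta,w)$. The constant sections given by a basis of $\alpha^\perp$ therefore lie generically in the conjugacy class of a fixed tuple of commuting semisimple elements. That class is closed, so they lie in it everywhere. They reduce $\Xi$ to an $M$-bundle $(\mathcal V',L_{\mu_1},\dots,L_{\mu_6})$.

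The section $-\alpha\otimes s$ is an endomorphism of $\mathcal V'$ with square $\delta$. It makes $\mathcal V'$ a reflexive sheaf of rank one on $Y\times_U\tilde U$. Such a sheaf is the direct image of a line bundle on $\tilde Y$. On a general fiber this line bundle has class $\lambda$, so it is $L_\lambda$. Hence $\mathcal V'\cong\mathcal V$. ∎

*3.3. Rational double points.*

We use the following result of Friedman and Morgan [14, Theorem 3.1 and Lemma 3.6]. If $S$ has rational double points, there is a $G$-bundle $\Xi_S$ on $S$ with $H^1(\operatorname{ad}\Xi_S)=H^2(\operatorname{ad}\Xi_S)=0$, whose pullback to $\tilde S$ reduces to a Borel subgroup with associated $H$-bundle $(L_\lambda)$.

**Proposition 3.4.** *The bundle $\Xi_S$ is tautological.*

*Proof.* Extend $\Xi_S$ to a bundle $\Xi$ over a ball $U\subset A$. After a finite base change the family has a simultaneous resolution. The Borel bundle extends over it, because $H^2(\mathcal O)=H^2(L_\beta)=0$ on $\tilde S$ for all roots $\beta$. Since $H^1(\operatorname{ad}\Xi_S)=0$, the induced $G$-bundle is the pullback of $\Xi$ after shrinking $U$.

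On a smooth fiber all $H^1(L_\beta)$ vanish, so the Borel bundle reduces to $H$. On a one-nodal fiber only $H^1(L_\alpha)$ is nonzero. The Borel bundle is not split there, since its associated $G$-bundle is trivial on $C$. It is therefore given by the extension (3.1).

By Lemma 3.2 and Proposition 3.3, $a\colon f_*\operatorname{ad}\Xi\to\mathcal E$ is an isomorphism on $U^1$. It is a map of vector bundles of equal rank, so it is an isomorphism on $U$. ∎

## 4. Restriction to the boundary.

*4.1. Statement.*

In this section all stacks are algebraic. Let $\mathbf{Bun}$ be the stack of pairs $(E,\xi)$, where $\xi$ is a $G$-bundle on a Weierstrass cubic $E$. It is smooth over $\mathbf W$, with fibers of dimension zero. We need the following facts for smooth $E$.

(a) The S-equivalence classes of semistable bundles form the eight-dimensional quotient of $\operatorname{Hom}(\Lambda,\operatorname{Pic}^0E)$ by the Weyl group. Each class contains finitely many bundles, and a general class contains only one. Exactly one bundle in each class has $h^0(\operatorname{ad}\xi)=8$, and the others have $h^0\ge10$ [11, Theorem 4.1 and Corollaries 5.12, 6.2, 6.3].

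(b) For the bundle with $h^0=8$, the algebra $H^0(\operatorname{ad}\xi)$ is the centralizer of a principal nilpotent element in a reductive subalgebra of $\mathfrak g$ of rank $8$ [11, Lemmas 5.16 and 6.5].

(c) Unstable bundles have $h^0(\operatorname{ad}\xi)\ge10$ and form a locus of codimension $9$ [12, 17].

By semicontinuity, $h^0(\operatorname{ad}\xi)\ge8$ on singular cubics as well. So the regular bundles form an open substack $\mathbf{Reg}\subset\mathbf{Bun}$. Let $\mathbf{Taut}$ be the stack of triples $(S,E,\Xi)$, where $S$ is a del Pezzo surface with boundary $E$ and $\Xi$ is tautological. It is smooth over $\mathbf{DP}$.

**Theorem 4.1.** *Restriction to the boundary is an equivalence $r\colon\mathbf{Taut}\to\mathbf{Reg}$. In other words, let $Z\to B$ be any Weierstrass fibration and $\xi$ a $G$-bundle which is regular on every fiber. Then there is a del Pezzo fibration $Y$ with boundary $Z$ and a tautological bundle $\Xi$ on $Y$ extending $\xi$. The pair $(Y,\Xi)$ is unique up to a unique isomorphism restricting to the identity of $(Z,\xi)$.*

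The proof occupies §§4.2–4.4.

*4.2. Restriction is an open immersion.*

**Lemma 4.2.** *The restriction $\xi$ of a tautological bundle to a boundary $E$ is regular, and $r$ is étale.*

*Proof.* By Serre duality, $H^0(\operatorname{ad}\Xi(-1))=H^1(\operatorname{ad}\Xi(-1))=0$. Hence $H^0(S;\operatorname{ad}\Xi)\cong H^0(E;\operatorname{ad}\xi)$, and $\xi$ is regular.

Both stacks are smooth over $\mathbf W$, so we may fix $E$. By Lemma 1.1(i) and the isomorphism just found, $r$ is bijective on infinitesimal automorphisms. The first order deformations of $(S,E,\Xi)$ are those of $(S,E)$. They form a space of dimension $8=h^1(E;\operatorname{ad}\xi)$. It thus suffices to prove injectivity on tangent spaces.

Let $(S_\epsilon,E[\epsilon],\Xi_\epsilon)$ be a first order deformation inducing the trivial deformation of $\xi$. The sheaf of rings $\mathcal O_{S_\epsilon}\times_{\mathcal O_{E[\epsilon]}}\mathcal O_E$ defines a square-zero thickening $S'$ of $S$ with ideal $\mathcal O(-E)$. Let $\theta\in\operatorname{Ext}^1(\Omega^1_S,\omega_S)$ be its class.

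The bundles $\operatorname{ad}\Xi_\epsilon$ and $\mathcal O(1)$ restrict to trivial deformations on $E[\epsilon]$. By patching, they define vector bundles on $S'$. The obstruction to extending a vector bundle to $S'$ is the product of $\theta$ with its Atiyah class. Therefore $\theta$ is orthogonal, under Serre duality, to $h$ and to all the classes $a(\varphi)$. These span $H^1(\Omega^1_S)$, so $\theta=0$. A splitting of $S'$ trivializes the deformation $(S_\epsilon,E[\epsilon])$. ∎

**Lemma 4.3.** *The morphism $r$ is fully faithful.*

*Proof.* First let $S,S'$ be smooth surfaces with the same smooth boundary $E$, and let $\phi\colon\Xi|E\to\Xi'|E$ be an isomorphism. The root bundles are the eigenbundles of $H^0(E;\operatorname{ad})$. So $\phi$ induces an isometry $\operatorname{Pic}S\to\operatorname{Pic}S'$ which fixes $h$ and commutes with restriction to $E$.

Contract eight disjoint lines on $S$ and the corresponding lines on $S'$. Both surfaces are then blowups of the plane at the same eight points of the same plane model of $E$. Hence the isometry is induced by a unique isomorphism $S\to S'$ which is the identity on $E$. The two $H$-bundles are then isomorphic, and their automorphism group is $H$ on both $S$ and $E$. So $\phi$ extends uniquely.

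In general, let $B$ be a scheme smooth over $\mathbf{Taut}\times_{\mathbf{Reg}}\mathbf{Taut}$. It carries $(Y,\Xi)$, $(Y',\Xi')$ and an isomorphism $\phi$ of their boundary data. By Lemma 4.2, $B$ is smooth over each copy of $\mathbf{Taut}$, and the extensions of $\phi$ form a separated étale $B$-space. This space has a single point over each point of a dense open set. It suffices to extend the resulting section over $B$.

The isomorphism $Y\to Y'$ extends over the non-cuspidal locus by Lemma 1.1(iii) and the normality of $B$. The cuspidal locus has codimension two, and the scheme of isomorphisms is affine over $B$. So the isomorphism extends everywhere, and we may take $Y=Y'$.

We now have a rational isomorphism $\operatorname{ad}\Xi\to\operatorname{ad}\Xi'$ which is regular on $Z$. Suppose that it has a pole over a divisor of $B$. Its leading term, on a general fiber $S$ over this divisor, is a nonzero map $\operatorname{ad}\Xi\to\operatorname{ad}\Xi'(-1)$. The surface $S$ is smooth or one-nodal. On a general member of its pencil, both adjoint bundles are therefore filtered by line bundles of degree zero, and no such map exists. Hence there are no poles. The same holds for the inverse. ∎

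*4.3. The sextic of an arbitrary bundle.*

**Lemma 4.4.** *The complement of the image of $r$ has codimension at least three in $\mathbf{Bun}$.*

*Proof.* Let $E$ be any cubic and $\psi\colon\Lambda\to\operatorname{Pic}^0E$ a homomorphism. Extend $\psi$ to $\mathbb Zh\oplus\Lambda$ by $\psi(h)=\mathcal O(p_0)$. The images of a standard basis give a plane embedding of $E$ and eight smooth points on it. Blow these up successively along $E$ and pass to the anticanonical model. We obtain a del Pezzo surface $S$ with rational double points, containing $E$ in its smooth locus, with $L_\lambda|E=\psi(\lambda)$. By Proposition 3.4 and Lemma 4.2, $\Xi_S|E$ is regular. It has a Borel reduction with associated $H$-bundle $\psi$.

If $E$ is smooth, it follows from (a) that every regular semistable bundle is in the image. The irregular semistable bundles form a locus of dimension at most $7-10=-3$. The unstable ones are covered by (c).

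If $E$ is singular, pullback to the normalization is a smooth surjection from the stack of bundles on $E$ to the irreducible stack of bundles on $\mathbb P^1$. Its fibers are $G$ or $\mathfrak g$. So the source is irreducible, and the image of $r$ is dense in it. This suffices for the cuspidal curve, which has codimension two in $\mathbf W$.

If $E$ is nodal, we must show that the complement has codimension two in the fiber. The bundles which are trivial on the normalization form the stack $[G/G]$ of conjugacy classes. A regular class is determined by its semisimple part, and the irregular elements have codimension three [21]. By the construction above, all regular classes are in the image.

The remaining bundles form an irreducible divisor, since the nontrivial bundles on $\mathbb P^1$ do. It is enough to find one of them in the image. Take a general one-nodal surface and the member $E$ of the pencil through the node, which is a nodal cubic. Its normalization is the curve of class $h-C$ on $\tilde S$. On this curve $L_{\lambda'}$ has degree $1$ and $L_\lambda$ has degree $-1$. By (3.1), $\mathcal V$ restricts to $\mathcal O(1)\oplus\mathcal O(-1)$, so $\Xi_0$ is nontrivial there. ∎

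**Theorem 4.5.** *The morphism $r(\mathbf{Taut})\cong\mathbf{Taut}\to\mathbf{DP}$ extends uniquely to a morphism $\Phi\colon\mathbf{Bun}\to\mathbf S$ over $\mathbf W$. Thus every $G$-bundle on a Weierstrass fibration $Z$ determines a family of sextics with boundary $Z$, compatibly with base change.*

*Proof.* Let $U$ be an affine scheme smooth over $\mathbf{Bun}$, with $L$ trivialized. Let $U^0$ be the preimage of $r(\mathbf{Taut})$. By Lemma 4.4, every vector bundle $F$ on $U$ satisfies
$$H^0(U^0;F)=H^0(U;F),\qquad H^1(U^0;F)=0.\tag{4.1}$$
A family of sextics with given boundary is a $\Gamma$-torsor with an equivariant map to $\mathbb C^{10}$. A $\Gamma$-torsor consists of a line bundle and a torsor under that line bundle. Line bundles extend uniquely from $U^0$ to $U$, and the rest of the data extends uniquely by (4.1). By uniqueness the extensions descend to $\mathbf{Bun}$. ∎

*4.4. Extension of a regular bundle.*

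Now let $U$ be affine and smooth over $\mathbf{Reg}$, with $L$ trivialized and $(g_2,g_3)\colon U\to\mathbb C^2$ smooth. Let $\xi$ be the corresponding bundle on $Z\to U$. The sheaves $R^i\pi_*\operatorname{ad}\xi$, $i=0,1$, are locally free of rank $8$ and commute with base change.

**Lemma 4.6.** *If $\xi$ is regular on $E$, then $H^0(E;\operatorname{ad}\xi(-p_0))=0$.*

*Proof.* The vector field $\partial=2y\,\partial_x+(3x^2+g_2)\partial_y$ is regular on $Z$ and has no zeros on the smooth loci of the fibers. The obstruction to lifting it to an invariant vector field on $\xi$ is a section of $R^1\pi_*\operatorname{ad}\xi$.

On a dense open subset of $U$, the curve is smooth and $\xi$ is an $H$-bundle of degree zero with $H^0(\operatorname{ad}\xi)=\operatorname{Lie}H$. Such a bundle has a connection, and every connection on it annihilates $H^0(\operatorname{ad}\xi)$. So the obstruction vanishes on all of $U$. The resulting operator $\nabla_\partial$ annihilates $\pi_*\operatorname{ad}\xi$ generically, hence everywhere.

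Every section of $\operatorname{ad}\xi$ on a fiber is thus horizontal on the smooth locus of that fiber. If it vanishes at $p_0$, it is zero. ∎

*Proof of Theorem 4.1.* It remains to show that each point of $U$ lies in $U^0$. Shrink $U$ about the point so that the family $Y$ of Theorem 4.5 is given by a map $U\to A$.

We first show that $Y$ is smooth and has no cones as fibers. Choose a splitting of the surjective Kodaira–Spencer map $T_{U/\mathbb C^2}\to R^1\pi_*\operatorname{ad}\xi$. The differentials of the $\Gamma$-action and of $U\to A$ give a map of vector bundles of rank ten,
$$(\operatorname{Lie}\Gamma\otimes\mathcal O)\oplus R^1\pi_*\operatorname{ad}\xi\to\mathcal O^{10}.$$
It is an isomorphism on $U^0$ by Lemma 4.2, hence on $U$. So $\Gamma\times U\to A$ is smooth, and therefore $Y$ is smooth. The stabilizers in $\Gamma$ are finite, so there are no cones.

Let $\mathcal A^0$ be the adjoint tautological bundle on $Y^0=f^{-1}(U^0)$. By Lemma 4.6 and duality, on each fiber $H^0(\operatorname{ad}\xi(k))=0$ for $k<0$ and $H^1(\operatorname{ad}\xi(k))=0$ for $k>0$. So all the sheaves $F_k=\pi_*\operatorname{ad}\xi(k)$ are locally free and commute with base change. By induction on $k$, $R^1f_*\mathcal A^0(k)=0$ for $k\ge-1$. On $U^0$ we thus have exact sequences
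$$0\to f_*\mathcal A^0(k-1)\xrightarrow{v}f_*\mathcal A^0(k)\to F_k\to0\qquad(k\ge0),$$
and $f_*\mathcal A^0(k)=0$ for $k<0$. By (4.1) and induction, these sequences remain exact on global sections. Hence the graded module $M=\bigoplus_kH^0(Y^0;\mathcal A^0(k))$ has $v$ as a nonzerodivisor, and $M/vM=\bigoplus_kH^0(U;F_k)$.

The module $M/vM$ is flat over $\mathcal O(U)$. Each of its fibers is the full module of sections of a vector bundle on a cubic, so is free over $\mathbb C[u,x]$. After shrinking $U$, the module $M/vM$ is therefore free of finite rank over $\mathcal O(U)[u,x]$. Lifting a homogeneous basis shows that $M$ is free over $\mathcal O(U)[u,v,x]$.

The sheaf $\mathcal A$ on $Y$ defined by $M$ is thus maximal Cohen–Macaulay. Since $Y$ is smooth, $\mathcal A$ is locally free. It extends $\mathcal A^0$. The Lie bracket extends to $\mathcal A$, and the Killing form is nondegenerate because it is so in codimension one. Semisimple Lie algebras are rigid, so $\mathcal A=\operatorname{ad}\Xi$ for a $G$-bundle $\Xi$. The isomorphism $\Xi|Z\cong\xi$ extends from $U^0$ to $U$.

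Each fiber of $M$ has depth three. So on each fiber of $Y$ we have $H^1(\mathcal A)=0$ and $H^2(\mathcal A)^\vee=H^0(\mathcal A(-1))=0$. Finally, $a$ is a map of vector bundles of rank $8$ which is an isomorphism on $U^0$, hence on $U$. Thus $\Xi$ is tautological, and $U^0=U$. ∎

*4.5. The non-normal surface.*

**Proposition 4.7.** *The surface $S_\infty$ carries a tautological bundle.*

*Proof.* By Theorem 4.1 it suffices to find a regular bundle whose surface does not have rational double points. Write the roots of $\mathfrak g$ as the roots $\pm e_i\pm e_j$ of $\mathfrak{so}_{16}$ together with the half-spin weights. Let $w$ be the Weyl group element
$$e_1\mapsto e_2\mapsto\cdots\mapsto e_7\mapsto-e_1,\qquad e_8\mapsto-e_8 .$$
Then $w^7=-1$. Take the $H$-bundle on $\mathbb P^1$ of degree $e_1+e_7=e_7-we_7$, and glue the fibers of the induced $G$-bundle at $0$ and $\infty$ by a lift of $w$. This gives a bundle $\xi$ on the nodal cubic.

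The Cartan part of $\operatorname{ad}\xi$ has no sections, since $w$ fixes no nonzero vector. A $w$-orbit of roots $\beta_i=w^{i-1}\beta$ contributes the sections of a line bundle on a cycle of projective lines. Its degrees are $\ell_i-\ell_{i-1}$, where $\ell_i=(\beta_i,e_7)$. A section vanishes on the components of negative degree. A maximal chain of the other components, of total degree $d$, contributes $\max(d-1,0)$ sections.

For a half-spin weight, $\ell_i$ takes exactly the two values $\pm\frac12$, so there are no sections. The roots of $\mathfrak{so}_{16}$ form eight orbits, those of $e_1+e_{1+m}$ for $1\le m\le6$ and of $e_1\pm e_8$. In each of these, $\ell_i\in\{-1,0,1\}$, and it rises from $-1$ to $1$ exactly once around the cycle. So each orbit contributes one section. That section is supported on the roots $e_i+e_{i+m}$ with $i+m\le7$, or on roots $e_i\pm e_8$ with $i\le7$.

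Thus $\xi$ is regular. Moreover, the value $X$ at $p_0$ of any section of $\operatorname{ad}\xi$ lies in $\mathfrak{so}_{16}$ and raises a grading of $\mathbb C^{16}$ with pieces of dimensions $7,2,7$. Hence $X^3=0$ and $\operatorname{rank}X^2\le2$. Suppose that $X$ has $m_3$ Jordan blocks of size three and $m_2$ of size two. Then $m_3\le2$ and $3m_3+2m_2\le16$. The semisimple element $h_X$ of an $\mathfrak{sl}_2$-triple through $X$ satisfies
$$(h_X,h_X)=4m_3+m_2\le13 .$$

Suppose that the surface of $\xi$ has rational double points. Its pencil then has a smooth member, which also passes through $p_0$. By Lemma 4.2, the sections of the adjoint bundle on the two curves have the same values at $p_0$. These values are all nilpotent. By (b), one of them is a principal nilpotent element $X$ of a semisimple subalgebra of rank $8$. For this element $h_X$ is the sum of the positive roots of the subalgebra. So $(h_X,h_X)=\sum_{\beta>0}(\beta,h_X)\ge2\cdot8$, a contradiction. ∎

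## 5. The classification.

*5.1. Tautological bundles on a del Pezzo fibration.*

**Theorem 5.1.** *Let $Y\to B$ be a del Pezzo fibration over a complex space. Then $\mathbf c$ is an equivalence from the stack of tautological bundles to the stack of $J$-torsors. In particular, $\operatorname{Prim}(Y/B)=H^1(B;J)$, and $\Xi\mapsto c(\Xi)$ is a bijection from the isomorphism classes of tautological bundles onto this group. Moreover $\operatorname{Aut}\Xi=H^0(B;J)$.*

*Proof.* By Propositions 3.4 and 4.7, tautological bundles exist locally on $B$. We must show that any two are locally isomorphic and that $\tau$ is an isomorphism.

First let the base be a versal $U$. Both assertions hold on $U^1$, by Lemmas 2.3 and 3.2 and Proposition 3.3. So $\mathbf c$ is an equivalence over $U^1$. Isomorphisms of $G$-bundles extend across $Y-f^{-1}(U^1)$, since this set has codimension at least two in a manifold and $G$ is affine.

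Clearly $\tau$ is injective. A local section $j$ of $J$ defines an automorphism over $U^1$. This extends to an automorphism $g$, and $\tau(g)=j$ by Lemma 2.2. So $\tau$ is an isomorphism on $U$.

If $\Xi$ and $\Xi'$ are tautological, shrink $U$ about a given point so that the torsors $\mathbf c(\Xi)$ and $\mathbf c(\Xi')$ are trivial. Then $\Xi\cong\Xi'$ over $U^1$, and hence over $U$. In particular each del Pezzo surface has exactly one tautological bundle. Since $H^1(\operatorname{ad}\Xi)=0$, local uniqueness follows over every base.

A general $B$ is locally a closed subspace of a versal $U$, with ideal $I$ say. By Lemma 2.1, the restriction $J_U\to J_B$ is surjective on stalks, with kernel $\exp(I\mathcal E)$. So $\tau_B$ is surjective.

On $U$ we have $\tau(\exp\varphi)=\exp a(\varphi)$. Indeed, this holds off $\Delta$ by Lemmas 2.3 and 3.2, and hence everywhere by Lemma 2.2. Let $g$ be in the kernel of $\tau_B$, and lift it locally to an automorphism $\tilde g$ over $U$. Then $\tau(\tilde g)=\exp a(\varphi)$ for some $\varphi\in I\cdot f_*\operatorname{ad}\Xi$. Hence $\tilde g=\exp\varphi$, and $g=1$.

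Thus $\mathbf c$ is an equivalence. Every class in $H^1(B;J)$ is then of the form $\mathbf c(\Xi)$, and so lies in $\operatorname{Prim}(Y/B)$. ∎

*5.2. Regular bundles on a Weierstrass fibration.*

Combining Theorems 4.1 and 5.1 with GAGA gives the main result.

**Theorem 5.2.** *Let $Z\to B$ be a Weierstrass fibration over a proper scheme. Then $\xi\mapsto(Y,c(\Xi))$ is a bijection between the following sets:*

*(i) isomorphism classes of $E_8$-bundles on $Z$ which are regular on every fiber;*

*(ii) pairs consisting of a del Pezzo fibration $Y\to B$ with boundary $Z$ and a class in $\operatorname{Prim}(Y/B)$, up to isomorphisms over $B$ which are the identity on $Z$.* ∎

In particular, every $Y$ comes from a canonical bundle, the one with class zero. If $B$ and $Y$ are smooth and projective, the identity component of $\operatorname{Prim}(Y/B)$ is the primitive quotient of the intermediate Jacobian attached to $H^3(Y)$, and the group of components consists of integral Hodge classes.

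For singular $Y$ the group can be quite different. For the constant family with fiber $y^2=x^3+u^5v$, which has an $E_8$ singularity, Lemma 2.1 gives $J\cong\mathcal O_B^8$. So $\operatorname{Prim}(Y/B)=H^1(B;\mathcal O_B)^8$. Such vector groups are the kind of data sought in [1].

*5.3. Semistability.*

**Lemma 5.3.** *On $\mathbf{Reg}$, the class of $\mathcal E^\vee$ is the product of $L$ with (1.1). On $\mathbf{Bun}$, we have $\det R\pi_*\operatorname{ad}\xi\cong L^{-112}\otimes T^{60}$.*

*Proof.* On $\mathbf{Reg}$ we have $\mathcal E\cong\pi_*\operatorname{ad}\xi$. By duality, $\mathcal E^\vee\cong L\otimes R^1\pi_*\operatorname{ad}\xi$. By Lemma 4.2, $R^1\pi_*\operatorname{ad}\xi$ is the pullback of the relative tangent bundle of $\mathbf{DP}$. Its determinant is $L^{52}T^{-30}$. This gives the second formula on $\mathbf{Reg}$, and the isomorphism extends to $\mathbf{Bun}$ by Lemma 4.4. ∎

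**Proposition 5.4.** *Let $E$ be smooth. The sextic $\Phi(\xi)$ is a cone if and only if $\xi$ is unstable. Two semistable bundles have isomorphic images under $\Phi$ if and only if they are S-equivalent.*

*Proof.* The nine normalized coefficients in the proof of Lemma 1.1 are sections of negative powers of $T$. Suppose that $\mathbb C^*$ acts on $\xi$, with weight decomposition $\operatorname{ad}\xi=\bigoplus\mathfrak g_j$. By Lemma 5.3 it acts on $T^{60}$ with weight $\sum j\deg\mathfrak g_j$.

An unstable bundle reduces to the Levi factor of its Harder–Narasimhan parabolic [11, Theorem 2.7]. A central $\mathbb C^*$ of this Levi factor has nonzero weight on $T$. So all nine coefficients vanish, and the sextic is a cone.

A semistable bundle has a Borel reduction of degree zero. This gives a $\mathbb C^*$-equivariant degeneration, over the affine line, to the split bundle in its S-equivalence class. The weight is now zero, so the coefficients are constant in this family. Thus $\Phi(\xi)$ depends only on the S-equivalence class, and equals the del Pezzo surface of the regular representative. By Theorem 5.2 over a point, this surface with its boundary determines the regular representative. ∎

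On a singular cubic we may therefore *define* a bundle to be semistable if its sextic is not a cone. This condition is open, it agrees with the usual one on smooth curves, and each fiber of $\Phi$ over $\mathbf{DP}$ contains exactly one regular bundle.

## 6. The dual Calabi–Yau variety.

*6.1. The Chern class of a regular bundle.*

From now on $B$ is smooth, connected and projective, and cohomology has rational coefficients. Put $l=c_1(L)$ and $t=c_1(T)$. Let $\xi$ be regular on every fiber, and let $(Y,\Xi)$ be its extension.

Cap product with the fundamental class of $Y$ defines $f_*$ on cohomology, even if $Y$ is singular. The Chern classes of $N$ are $n_1=t-2l$ and $n_2=l^2-lt$. We have
$$[\sigma]=c_2(N(1))=h^2+n_1h+n_2,\qquad h[\sigma]=0,\qquad f_*h^2=1,\qquad f_*h^3=-n_1 .$$
The *flux* $\gamma\in H^4(Y)$ is the unique class congruent to $c(\Xi)$ modulo $H^4(B)+hH^2(B)+\mathbb Qh^2$ with $f_*\gamma=f_*(h\gamma)=f_*(h^2\gamma)=0$. It depends only on the class of $\Xi$ in $\operatorname{Prim}(Y/B)$, and it satisfies $\sigma^*\gamma=0$.

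**Theorem 6.1.** *For every $G$-bundle $\xi$ on $Z$ we have $\pi_*c(\xi)=6l-t$. If $\xi$ is regular on every fiber, then*
$$c(\xi)=(6l-t)\,\sigma+\Big(-40l^2+45lt-15t^2+\tfrac12f_*\gamma^2\Big)+\gamma|_Z .$$

*Proof.* We use Riemann–Roch for local complete intersection morphisms [3]. The identities $\sum_\alpha(\alpha,x)^2=60(x,x)$ and $\sum_\alpha(\alpha,x)^4=36(x,x)^2$ give
$$\operatorname{ch}(\operatorname{ad})=248-60c+6c^2+\cdots .$$
Thus $c_1(R\pi_*\operatorname{ad}\xi)=248l-60\pi_*c(\xi)$, and the first statement follows from Lemma 5.3.

Now let $\xi$ be regular. The virtual tangent bundle of $f$ is $N(1)+\mathcal O(2)+\mathcal O(3)-\mathcal O(6)-\mathcal O$. Its Todd class has
$$\operatorname{td}_1=\tfrac12(h+n_1),\qquad \operatorname{td}_2=h^2+\tfrac16n_1h+\tfrac1{12}(n_1^2+n_2),$$
and $f_*\operatorname{td}=1$ because $Rf_*\mathcal O=\mathcal O$. By Lemma 5.3,
$$\operatorname{ch}\mathcal E=8+30n_1+(60n_1^2-44n_2)+\cdots .$$
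We compare this with $f_*(\operatorname{ch}(\operatorname{ad}\Xi)\operatorname{td})$, using $Rf_*\operatorname{ad}\Xi=\mathcal E$.

In degree zero we find $f_*c(\Xi)=4$. So we may write
$$c(\Xi)=4[\sigma]+b_1h+b_2+\gamma,\qquad b_i\in H^{2i}(B).$$
In degree one, $30n_1=-30(b_1+4n_1)$, so $b_1=-5n_1$. Next,
$$f_*c^2=16n_2+25n_1^2+8b_2+f_*\gamma^2,\qquad f_*(c\operatorname{td}_2)=\tfrac92n_1^2+\tfrac13n_2+b_2 .$$
The equation $60n_1^2-44n_2=6f_*c^2-60f_*(c\operatorname{td}_2)$ in degree two therefore gives
$$b_2=10n_2-15n_1^2+\tfrac12f_*\gamma^2 .$$
Finally, on $Z$ we have $h=\sigma+l$ and $[\sigma]=(t-l)\sigma$. Substituting gives the formula. ∎

For $\gamma=0$ this is the formula obtained in [15] from the parabolic construction.

*6.2. The anomaly and tadpole equations.*

Suppose now that $B$ is simply connected, $Z$ is smooth and $L=K_B^{-1}$. Then $K_Z$ is trivial, and by [15]
$$c_2(Z)=12l\sigma+c_2(B)+11l^2 .$$
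Let $\xi_1,\xi_2$ be any two $G$-bundles on $Z$. The *anomaly equation*, with five-brane class $w_5\in H^4(B)$, is
$$c(\xi_1)+c(\xi_2)+\pi^*w_5=c_2(Z).\tag{6.1}$$

Let $Y_i$ be the family of sextics of $\xi_i$, and let $X_i$ be its blowup along $\sigma$. Then $X_i$ is a Weierstrass fibration over the bundle of lines in $N_i$. It contains $Z$ as an anticanonical divisor, with normal bundle $T_i$. Hence
$$W_0=X_1\cup_ZX_2$$
has trivial dualizing sheaf. We write $g$ for the projection to $B$ of $W_0$ and of its deformations below, and put $t=c_1(T_1)$.

**Theorem 6.2.** *(i) If (6.1) holds, then $T_1\otimes T_2\cong\mathcal O_B$.*

*(ii) Suppose that $T_1\otimes T_2\cong\mathcal O_B$ and that both filtered bundles $N_i$ split, as they do if $H^1(B;T_1^{\pm1})=0$. Then $W_0$ is the central fiber of a flat family $W_\zeta$ of projective varieties with trivial dualizing sheaf. For $\zeta\ne0$ the fibers of $W_\zeta\to B$ are elliptic $K3$ surfaces in Weierstrass form, possibly singular. If $Y_1$ and $Y_2$ are smooth, then $W_\zeta$ is smooth for small $\zeta\ne0$. Moreover, in terms of the virtual tangent bundle,*
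$$\tfrac1{24}\,g_*c_4(W_\zeta)=c_2(B)+91l^2+30t^2 .$$

*(iii) Suppose that $\xi_1$ and $\xi_2$ are regular on every fiber, with fluxes $\gamma_1,\gamma_2$. Then (6.1) holds if and only if the following three conditions hold:*

- *$T_1\otimes T_2\cong\mathcal O_B$;*
- *$\gamma_1$ and $-\gamma_2$ are the restrictions to $X_1$ and $X_2$ of a class $\gamma_W\in H^4(W_0)$;*
- *$w_5+\frac12g_*\gamma_W^2=c_2(B)+91l^2+30t^2$.*

*Proof.* Apply $\pi_*$ to (6.1). By Theorem 6.1, $c_1(T_1)+c_1(T_2)=0$. Since $B$ is simply connected, this proves (i).

For (ii) we use the equation of [15, 19]. The splittings give affine coordinates $z_i=v/u$ with values in $T_i$. The equation $z_1z_2=\zeta$ defines a conic bundle $R_\zeta\to B$. It has sections $D_i=\{z_i=\infty\}$, and $\omega_{R_\zeta}^{-1}=L(D_1+D_2)$. Define $W_\zeta\to R_\zeta$ by
$$y^2=x^3+\Big(g_2+\sum_{i=1}^2\sum_{k=1}^4P^{(i)}_kz_i^k\Big)x+\Big(g_3+\sum_{i=1}^2\sum_{k=1}^6Q^{(i)}_kz_i^k\Big).$$
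The coefficients are sections of $\omega_{R_\zeta}^{-4}$ and $\omega_{R_\zeta}^{-6}$. So the dualizing sheaf is trivial, and the coefficients have degrees $8$ and $12$ on each conic. At $\zeta=0$ we recover $W_0$.

Along $Z$ the total space of the family is smooth over the $(z_1,z_2)$-plane, because $Z$ is smooth. If the $Y_i$ are smooth, then $W_0-Z$ is smooth. The smoothness of $W_\zeta$ follows.

For $\zeta\ne0$ put $\kappa=c_1(R_\zeta)$. By adjunction, the direct image of $c_4(W_\zeta)$ on $R_\zeta$ is $12\kappa\,c_2(R_\zeta)+360\kappa^3$ [20]. Let $\rho$ be the first Chern class of the relative tangent bundle of $R_\zeta$. Then $\rho$ has fiber degree two, $\rho^2=t^2$, $\kappa=l+\rho$ and $c_2(R_\zeta)=c_2(B)+l\rho$. The direct image on $B$ is therefore
$$24\big(c_2(B)+l^2\big)+360\big(6l^2+2t^2\big)=24\big(c_2(B)+91l^2+30t^2\big).$$

For (iii), decompose
$$H^4(Z)=\sigma H^2(B)\oplus H^4(B)\oplus(\ker\pi_*\cap\ker\sigma^*).$$
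The three terms in Theorem 6.1 lie in the three summands. The first component of (6.1) is the first condition. The third component is $\gamma_1|_Z+\gamma_2|_Z=0$, which by Mayer–Vietoris is the second condition. Granting these, the middle component is
$$w_5-80l^2-30t^2+\tfrac12\big(f_*\gamma_1^2+f_*\gamma_2^2\big)=c_2(B)+11l^2 .$$
Since $g_*\gamma_W^2=f_*\gamma_1^2+f_*\gamma_2^2$, this is the last condition. ∎

In the situation of (ii) and (iii), the class $\gamma_W$ extends to $W_\zeta$ for small $\zeta$, and $g_*\gamma_W^2$ does not change. If $B$ is a surface and $W_\zeta$ is smooth, the last condition becomes
$$\int_Bw_5=\frac{\chi(W_\zeta)}{24}-\frac12\int_{W_\zeta}\gamma_W^2 .$$
The left side is the number of heterotic five-branes, and the right side is the number of three-branes required by F-theory in the presence of flux. By Theorem 5.2, the two bundles are recovered from the two halves of $W_0$ and their Deligne classes.

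## References

1. L. Anderson, J. Heckman and S. Katz, *T-branes and geometry*, arXiv:1310.1931.
2. M. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. **85** (1957), 181–207.
3. P. Baum, W. Fulton and R. MacPherson, *Riemann–Roch for singular varieties*, Publ. Math. IHÉS **45** (1975), 101–145.
4. R. Bott, *On the Chern–Weil homomorphism and the continuous cohomology of Lie groups*, Adv. Math. **11** (1973), 289–303.
5. J.-L. Brylinski, *Gerbes on complex reductive Lie groups*, arXiv:math/0002158.
6. G. Curio and R. Donagi, *Moduli in N=1 heterotic/F-theory duality*, Nucl. Phys. B **518** (1998), 603–631.
7. U. Derenthal and N. Hoffmann, *Degeneration of torsors over families of del Pezzo surfaces*, arXiv:1601.00685.
8. D.-E. Diaconescu, R. Donagi and T. Pantev, *Intermediate Jacobians and ADE Hitchin systems*, Math. Res. Lett. **14** (2007), 745–756.
9. R. Donagi and D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups **7** (2002), 109–153.
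10. R. Donagi and M. Wijnholt, *ADE transform*, arXiv:1510.05025.
11. R. Friedman and J. W. Morgan, *Holomorphic principal bundles over elliptic curves*, arXiv:math/9811130.
12. R. Friedman and J. W. Morgan, *Holomorphic principal bundles over elliptic curves II: The parabolic construction*, J. Differential Geom. **56** (2000), 301–379.
13. R. Friedman and J. W. Morgan, *Holomorphic principal bundles over elliptic curves III: Singular curves and fibrations*, arXiv:math/0108104.
14. R. Friedman and J. W. Morgan, *Exceptional groups and del Pezzo surfaces*, Contemp. Math. **312** (2002), 101–116; arXiv:math/0009155.
15. R. Friedman, J. W. Morgan and E. Witten, *Vector bundles and F theory*, Commun. Math. Phys. **187** (1997), 679–743.
16. I. Grojnowski and N. I. Shepherd-Barron, *Del Pezzo surfaces as Springer fibres for exceptional groups*, arXiv:1507.01872.
17. S. Helmke and P. Slodowy, *On unstable principal bundles over elliptic curves*, Publ. RIMS **37** (2001), 349–395.
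18. V. Kanev, *Intermediate Jacobians and Chow groups of threefolds with a pencil of del Pezzo surfaces*, Ann. Mat. Pura Appl. **154** (1989), 13–48.
19. D. Morrison and C. Vafa, *Compactifications of F-theory on Calabi–Yau threefolds II*, Nucl. Phys. B **476** (1996), 437–469.
20. S. Sethi, C. Vafa and E. Witten, *Constraints on low-dimensional string compactifications*, Nucl. Phys. B **480** (1996), 213–224.
21. R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS **25** (1965), 49–80.
22. E. Witten, *On flux quantization in M-theory and the effective action*, J. Geom. Phys. **22** (1997), 1–13.
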